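\documentclass[a4paper,11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{teoi}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\newenvironment{rmk}{\begin{remark}}{\hfill$\Diamond$\end{remark}}

\newcommand{\Gm}{\Gamma}
\newcommand{\BH}{\mathsf{B}\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\spt}{\mathrm{supp}\,}

\begin{document}

\begin{center}
\Large Maximal increments of harmonic functions\\ and recurrent extensions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{.6cm}
\centerline{\textsc{Abstract}}

\begin{center}
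\parbox{10.5cm}{\small
For a non-degenerate random walk on a countable group, the elements of the FC-hypercentre and the elements with a recurrent centraliser are periods of all bounded harmonic functions.
This note gives a short, self-contained proof of Gournay's theorems to that effect.
It rests on one observation: the maximal increment $y \mapsto \sup_x \big(f(xy)-f(x)\big)$ of a bounded harmonic function $f$ is subharmonic for the action by conjugation.
No martingale, hitting measure, harmonic projection or compactness argument is needed, and the extension theorem for degenerate measures comes from the same lemma.
Gournay's theorem on adding a Dirac mass to a symmetric measure is also recovered, without the assumption of finite support.}
\end{center}

\section{Introduction}\label{s-intro}

Let $\mu$ be a probability measure on a countable group $\Gm$.
A function $f : \Gm \to \mathbb{R}$ is {\bfseries $\mu$-harmonic} if $f(x) = \sum_g \mu(g) f(xg)$ for all $x$.
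The bounded ones form a space $\BH_\mu(\Gm)$, and $\Gm$ is {\bfseries $\mu$-Liouville} when this space consists of the constants.
The Liouville property descends to quotients, but the lamplighter groups $\zz/2\zz \wr \zz^d$, $d \geq 3$, of Kaimanovich \& Vershik \cite{KV} show that it need not lift from them, even when the kernel is Abelian.
So one looks for normal subgroups made of {\bfseries periods}, that is, of elements $s$ such that $f(xs) = f(x)$ for all $x \in \Gm$ and all $f \in \BH_\mu(\Gm)$.

Write $\mu^n$ for the convolution powers of $\mu$, and $S_\mu := \bigcup_{k \geq 1} \spt \mu^k$ for the semigroup generated by its support.
The measure is {\bfseries non-degenerate} if $S_\mu = \Gm$.
The following is Theorem 1 of Gournay \cite{Gou}; the definition of the FC-hypercentre is recalled in Section \ref{s-ext}.

\begin{teoi}\label{teoA}
Let $N$ be a normal subgroup of $\Gm$ lying in its FC-hypercentre, with quotient map $\phi : \Gm \to \Gm/N$.
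\begin{itemize}
\item[(a)] If $N \subset S_\mu$, for instance if $\mu$ is non-degenerate, then $N$ consists of periods.
Hence $\Gm$ is $\mu$-Liouville exactly when $\Gm/N$ is $\phi_*\mu$-Liouville.
\item[(b)] For every probability measure $\nu$ on $\Gm/N$, there is a probability measure $\mu$ on $\Gm$ with $\phi_*\mu = \frac12(\delta_e + \nu)$, such that $\Gm$ is $\mu$-Liouville exactly when $\Gm/N$ is $\nu$-Liouville.
\end{itemize}
\end{teoi}

For non-degenerate measures, part (a) has a long history, for which see Erschler \& Kaimanovich \cite[\S5.C]{EK}.
The case of the centre goes back to Choquet \& Deny \cite{CD} and Dynkin \& Malyutov \cite{DM}.
The FC-hypercentre was treated by Lin \& Zaidenberg \cite{LZ} for covering manifolds, and by Jaworski \cite{Jaw} for random walks.

Gournay went beyond finite conjugacy classes.
Call a subgroup $H < \Gm$ {\bfseries $\mu$-recurrent} if $\sum_{n \geq 0} \mu^n(H) = \infty$.
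This sum is the expected number of visits of the random walk to $H$, so it is infinite whenever the walk almost surely visits $H$ infinitely often.
The next statement comprises Theorems 2 and 4.7 of \cite{Gou}.

\begin{teoi}\label{teoB}
Let $\mu$ be non-degenerate, and let $N$ be a normal subgroup of $\Gm$, with quotient map $\phi$.
Suppose that $N$ is generated by elements with $\mu$-recurrent centralisers or, more generally, that $N$ lies in the hyperrecurrent subgroup $\widehat{R}_\mu$ (Definition \ref{dfnser}).
Then $N$ consists of periods.
Hence $\Gm$ is $\mu$-Liouville exactly when $\Gm/N$ is $\phi_*\mu$-Liouville.
\end{teoi}

In \cite{Gou}, Theorems \ref{teoA}(a) and \ref{teoB} are obtained from an $L^2$ bound on increments, an optional stopping argument at the visits to the centraliser, and a proof that these visits do occur.
Theorem \ref{teoA}(b) is proved there by a second method, which uses means and harmonic projections.
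Another natural route to the periodicity is to induce the walk on the centraliser, in the manner of Furstenberg \cite{Fur}, and then to apply the central case.

Here both theorems come from Lemma \ref{lemper}, whose proof uses only sums and suprema and never follows a trajectory.
Its last step is the classical proof of the Choquet--Deny theorem, in which an almost maximal increment is repeated along the powers of $s$ (see Feller \cite[\S XI.9]{Fel}).
What is added is to regard the maximal increment as a function of $s$.
This function is subharmonic on the conjugacy class, and either hypothesis makes it harmonic at $s$, which is all that the classical argument needs.
Applying recurrence to a supremum of harmonic functions is an idea already found in Lin's work on coverings (see \cite[Proposition 1.16]{LZ}); there it is the quotient manifold that is recurrent, rather than a conjugacy class.

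The last result concerns a change of measure.
For finitely supported $P$, it is Theorem 3 of \cite{Gou}.

\begin{teoi}\label{teoC}
Let $P$ be a symmetric non-degenerate probability measure on $\Gm$, and let $c \in \Gm$ have a $P$-recurrent centraliser.
Let $\eta := \frac12(\delta_c + \delta_{c^{-1}})$; if $c$ has finite order, $\eta := \delta_c$ is also allowed.
Then $\BH_{tP + (1-t)\eta}(\Gm) = \BH_P(\Gm)$ for every $t \in \,]0,1[$.
\end{teoi}

Theorems \ref{teoA} and \ref{teoB} are proved in Sections \ref{s-incr} and \ref{s-ext}, and Theorem \ref{teoC} in Section \ref{s-gen}.
The references only serve to give credit: none of them is used in the proofs.

\emph{Convention.}
Harmonicity is defined in \cite{Gou} with $f(xg^{-1})$ in place of $f(xg)$.
One passes from one convention to the other by reflecting all measures under $g \mapsto g^{-1}$.
This exchanges $c$ and $c^{-1}$ and leaves the statements unchanged.

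\section{Maximal increments}\label{s-incr}

Write $y^g := g^{-1}yg$.
For a bounded function $\varphi$ on $\Gm$, let $K\varphi(y) := \sum_g \mu(g)\, \varphi(y^g)$.
As $(y^g)^{g'} = y^{gg'}$, one has $K^n\varphi(y) = \sum_g \mu^n(g)\, \varphi(y^g)$ for all $n \geq 0$.

\begin{lem}\label{lemper}
Let $\mu$ be any probability measure on $\Gm$, and let $s \in S_\mu$.
If the conjugacy class of $s$ is finite, or if the centraliser $H$ of $s$ is $\mu$-recurrent, then $s$ is a period.
\end{lem}

\begin{proof}
Fix $k \geq 1$ with $p := \mu^k(s) > 0$.
It suffices to consider harmonic functions $f$ with values in $[0,1]$.
Let
\[
D(x,y) := f(xy) - f(x), \qquad M(y) := \sup_{x \in \Gm} D(x,y) \in [-1,1].
\]
Since $f$ is $\mu^k$-harmonic and $xyg = xg\,y^g$,
\begin{equation}\label{eqD}
D(x,y) = \sum_g \mu^k(g)\, D(xg, y^g).
\end{equation}
Taking the supremum over $x$ shows that $\Delta := K^kM - M$ is non-negative.

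Let us check that $\Delta(s) = 0$.
If the class of $s$ is finite, then $\Delta$ sums to $0$ over this class, because each map $y \mapsto y^g$ permutes it.
If $H$ is recurrent, let $m \to \infty$ in
\[
\Delta(s) \sum_{n<m} \mu^n(H) \;\leq\; \sum_{n<m} K^n\Delta(s) \;=\; \sum_{j<k} \big(K^{m+j}M - K^jM\big)(s) \;\leq\; 2k.
\]

Now let $h(x) := M(s) - D(x,s)$, so that $\inf h = 0$.
Subtracting \eqref{eqD}, with $y = s$, from the equality $M(s) = K^kM(s)$ gives
\[
h(x) = \sum_g \mu^k(g) \big( M(s^g) - D(xg, s^g) \big) \;\geq\; p\, h(xs),
\]
since all terms are non-negative and the right-hand side is the term $g = s$.
Hence, for all $x \in \Gm$ and $n \geq 1$,
\[
nM(s) = f(xs^n) - f(x) + \sum_{j<n} h(xs^j) \;\leq\; 1 + np^{-n} h(x).
\]
Taking the infimum over $x$ gives $nM(s) \leq 1$ for every $n$.
So $M(s) \leq 0$, that is, $f(xs) \leq f(x)$ for all $x$.
The same inequality for $1-f$ concludes the proof.
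\end{proof}

\begin{rmk}
The statement is that of \cite[Lemma 4.1]{Gou}.
When $s$ is central, $\Delta(s) = 0$ is automatic, and the proof reduces to the classical one.
So the passage from the centre to recurrent centralisers costs only the telescoping sum, which is the usual way of showing that a recurrent chain has no bounded strictly subharmonic function (see Woess \cite[Theorem 1.16]{Woe}).
\end{rmk}

\section{FC-hypercentral and hyperrecurrent extensions}\label{s-ext}

It remains to iterate Lemma \ref{lemper}.
This is the same transfinite induction as in \cite{LZ} and \cite{Gou}.
By a {\bfseries series} we mean a non-decreasing family $(N_\lambda)$ of normal subgroups of $\Gm$, indexed by the ordinals, with $N_0 = \{e\}$ and $N_\beta = \bigcup_{\lambda<\beta} N_\lambda$ for limit ordinals $\beta$.

\begin{dfn}\label{dfnser}
The {\bfseries FC-hypercentre} of $\Gm$ is the union of the series $(Z_\lambda)$ in which $Z_{\lambda+1}/Z_\lambda$ is the set of elements of $\Gm/Z_\lambda$ with a finite conjugacy class.

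For non-degenerate $\mu$, the {\bfseries hyperrecurrent subgroup} $\widehat{R}_\mu$ is the union of the series $(R_\lambda)$ in which $R_{\lambda+1}/R_\lambda$ is generated by all the elements of $\Gm/R_\lambda$ whose centraliser is recurrent for the image of $\mu$.
\end{dfn}

The subgroups $R_\lambda$ are indeed normal.
The images of $\mu$ are non-degenerate, and for a non-degenerate measure the conjugates of a recurrent subgroup are recurrent, because $\mu^{a+n+b}(g^{-1}Hg) \geq \mu^a(g^{-1})\, \mu^n(H)\, \mu^b(g)$.

Let $\phi : \Gm \to \Gm/N$ be a quotient map.
Straight from the definition, a bounded function $\bar f$ on $\Gm/N$ is $\phi_*\mu$-harmonic if and only if $\bar f \circ \phi$ is $\mu$-harmonic.
Consequently, if $N$ consists of periods, then
\begin{equation}\label{eqlift}
\BH_\mu(\Gm) = \{ \bar f \circ \phi \mid \bar f \in \BH_{\phi_*\mu}(\Gm/N) \}.
\end{equation}

\begin{prop}\label{propser}
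Let $(N_\lambda)$ be a series, and let $\mu_\lambda$ be the image in $\Gm/N_\lambda$ of a probability measure $\mu$ on $\Gm$.
Assume that each $N_{\lambda+1}/N_\lambda$ is generated by elements of $S_{\mu_\lambda}$ which have, in $\Gm/N_\lambda$, a finite conjugacy class or a $\mu_\lambda$-recurrent centraliser.
Then $\bigcup_\lambda N_\lambda$ consists of periods.
\end{prop}

\begin{proof}
We show by induction that $N_\lambda$ consists of periods; this is clear for $\lambda = 0$ and passes to limit ordinals.
Suppose that it holds for $\lambda$.
By \eqref{eqlift}, each $f \in \BH_\mu(\Gm)$ is the lift of a bounded $\mu_\lambda$-harmonic function $\bar f$.
By Lemma \ref{lemper}, $\bar f$ is invariant under right multiplication by generators of $N_{\lambda+1}/N_\lambda$, hence by this whole group.
So $f$ is invariant under right multiplication by $N_{\lambda+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoA}]
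(a) Let $N_\lambda := N \cap Z_\lambda$, a series with union $N$, and let $s \in N_{\lambda+1}$.
The conjugates of $s$ lie in $N$ and have finitely many images in $\Gm/Z_\lambda$.
As $N/N_\lambda$ embeds in $\Gm/Z_\lambda$, the class of $sN_\lambda$ in $\Gm/N_\lambda$ is finite.
Moreover $sN_\lambda \in S_{\mu_\lambda}$, since $s \in S_\mu$.
Proposition \ref{propser} and \eqref{eqlift} give the result.

(b) Let $\rho$ be a probability measure with support $N$, let $\sigma : \Gm/N \to \Gm$ be a set-theoretic section of $\phi$, and let $\mu := \frac12(\rho + \sigma_*\nu)$.
Then $N \subset S_\mu$, and $\phi_*\mu = \frac12(\delta_e + \nu)$ has the same harmonic functions as $\nu$.
So (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoB}]
The images of $\mu$ are non-degenerate, so Proposition \ref{propser} applies to the series $(R_\lambda)$.
Thus $\widehat{R}_\mu$, and with it $N$, consists of periods, and \eqref{eqlift} concludes.
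\end{proof}

\section{Remarks on adding a generator}\label{s-gen}

To deduce Theorem \ref{teoC} from Lemma \ref{lemper}, one has to know that the centraliser of $c$ stays recurrent for the new measure.
For $\eta = \delta_c$, Gournay passes to an auxiliary measure, estimates products of positive operators, and invokes the Dirichlet principle of Gaudilli\`ere \& Landim \cite{GL}.
One can instead compare the two Green functions directly.
The method is a known one: bounded cycles give a sector condition, and a sector condition preserves recurrence (see Mathieu \cite[\S2]{Mat}).
The details are short enough to be given in full.

\begin{lem}\label{lemrec}
In the setting of Theorem \ref{teoC}, the centraliser $H$ of $c$ is recurrent for $\mu := tP + (1-t)\eta$.
\end{lem}

\begin{proof}
Let $X$ be the conjugacy class of $c$.
The formula $U_g\varphi(y) := \varphi(y^g)$ defines an orthogonal representation of $\Gm$ on the real Hilbert space $\ell^2(X)$.
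For a probability measure $\nu$, let $L_\nu := I - \sum_g \nu(g) U_g$, so that
\[
\langle L_\nu\varphi \mid \varphi \rangle = \tfrac12 \sum_g \nu(g)\, \|\varphi - U_g\varphi\|^2 \geq 0.
\]
Let $\E(\varphi) := \langle L_P\varphi \mid \varphi \rangle$.
Writing $c = g_1 \cdots g_m$ with $g_i \in \spt P$, one gets
\[
\|\varphi - U_c\varphi\| \leq \sum_i \|\varphi - U_{g_i}\varphi\| \leq B\, \E(\varphi)^{1/2}, \qquad \text{where } B := \sum_i \big(2/P(g_i)\big)^{1/2}.
\]

If $\eta = \frac12(\delta_c + \delta_{c^{-1}})$, then $\langle L_\eta\varphi \mid \psi \rangle = \frac12 \langle \varphi - U_c\varphi \mid \psi - U_c\psi \rangle$.
If $\eta = \delta_c$ and $c$ has order $d$, then $\bar\psi := \frac1d \sum_{j<d} U_c^j\psi$ is fixed by $U_c$, so that
\[
\langle L_\eta\varphi \mid \psi \rangle = \langle \varphi - U_c\varphi \mid \psi - \bar\psi \rangle \leq d\, \|\varphi - U_c\varphi\|\, \|\psi - U_c\psi\|.
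\]
Now $L_\mu = tL_P + (1-t)L_\eta$, and the Cauchy--Schwarz inequality applies to the self-adjoint positive operator $L_P$.
So in both cases there is a constant $C \geq 1$ such that, for all $\varphi$ and $\psi$,
\begin{equation}\label{eqsec}
\langle L_\mu\varphi \mid \varphi \rangle \geq t\, \E(\varphi), \qquad \langle L_\mu\varphi \mid \psi \rangle \leq C\, \E(\varphi)^{1/2} \E(\psi)^{1/2}.
\end{equation}

For $\varepsilon > 0$, let $u := (\varepsilon I + L_\mu)^{-1}\delta_c$ and $v := (\varepsilon I + L_P)^{-1}\delta_c$.
The Neumann series gives
\[
u(c) = \sum_{n \geq 0} \frac{\mu^n(H)}{(1+\varepsilon)^{n+1}}, \qquad v(c) = \sum_{n \geq 0} \frac{P^n(H)}{(1+\varepsilon)^{n+1}}.
\]
Let $q(\varphi) := \varepsilon\|\varphi\|^2 + \E(\varphi)$.
Then $v(c) = \langle (\varepsilon I + L_P)v \mid v \rangle = q(v)$, and likewise $u(c) \geq t\, q(u)$ by \eqref{eqsec}.
Using \eqref{eqsec} again and the Cauchy--Schwarz inequality,
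\[
v(c) = \langle (\varepsilon I + L_\mu)u \mid v \rangle \leq C\, q(u)^{1/2} q(v)^{1/2} \leq C \big( u(c)\, v(c)/t \big)^{1/2}.
\]
Hence $u(c) \geq tC^{-2}\, v(c)$.
Letting $\varepsilon \to 0$ gives $\sum_n \mu^n(H) = \infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoC}]
The element $c$ belongs to $S_P$ and to $S_\mu$.
By Lemmas \ref{lemper} and \ref{lemrec}, it is a period for both $P$ and $\mu$.
So every function in $\BH_P(\Gm) \cup \BH_\mu(\Gm)$ is $\eta$-harmonic.
As $\mu = tP + (1-t)\eta$ with $t > 0$, an $\eta$-harmonic function is $P$-harmonic if and only if it is $\mu$-harmonic.
\end{proof}

\end{document}
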